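\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inn}{in}
\newcommand{\kk}{\mathbf k}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Projective Dimension on the Toric Hilbert Scheme]{Ideals on the
Toric Hilbert Scheme of a Rank $r$ Lattice have Projective Dimension
Less than $2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grade a polynomial ring $S$ in $n$ variables by $\ZZ^n/\LL$, where
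$\LL$ has rank $r$. We prove that if the Hilbert function of $S/J$ is
nondecreasing and at most $m$, then $S/J$ has projective dimension at
most $2^rm-1$, whatever the value of $n$. For $m=1$ the bound is
sharp. It extends the theorem of Peeva and Sturmfels on lattice
ideals to their initial ideals, and to every component of the toric
Hilbert scheme. For $r\ge 2$ and all $m$ we construct ideals for
which the projective dimension is at least $(2^{r-1}-1)m$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to the following bound.

\begin{theorem}\label{main}
Let $\LL\subseteq\ZZ^n$ be a lattice of rank $r$, and let $J$ be an
ideal on the toric Hilbert scheme of $\LL$. Then
$\pd(S/J)\le 2^r-1$.
\end{theorem}

Here $S=\kk[x_1,\dots,x_n]$ for a field $\kk$, and $\pd$ is projective
dimension over $S$. The ring $S$ is graded by $G=\ZZ^n/\LL$, with
$\deg(x^u)=u+\LL$. The group $G$ may have torsion, and the grading
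need not be positive. Write $G^+$ for the set of degrees of monomials.
The Hilbert function of a proper homogeneous ideal $J$ is
$h_J(g)=\dim_\kk(S/J)_g$.

\begin{definition}
The ideal $J$ is {\bf $\LL$-graded} if $h_J$ equals one on $G^+$. The
function $h_J$ is {\bf nondecreasing} if
$h_J(g)\le h_J(g+\deg x_i)$ for all $g\in G$ and all $i$.
\end{definition}

The $\LL$-graded ideals are the $\kk$-points of the {\em toric Hilbert
scheme} \cite{HaSt}, \cite{PeSti}. They include the lattice ideal
$I_\LL=\langle x^u-x^v: u-v\in\LL\rangle$ and its initial ideals. Up
to rescaling the variables, these are the {\em coherent} $\LL$-graded
ideals.

Two earlier theorems are closest to ours. Peeva and Sturmfels
\cite{PeStu} proved that $\pd(S/I_\LL)\le 2^r-1$. Ho\c{s}ten and
Thomas \cite{HoTh} proved that the associated primes of a monomial
initial ideal of $I_\LL$ have codimension at most $2^r-1$. These
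results leave the question of whether the same number bounds the
projective dimension of the initial ideals. Projective dimension can
rise on passing to an initial ideal, and the codimensions of the
associated primes bound it only from below. We know of no earlier
answer for lattices of arbitrary rank. Theorem~\ref{main} answers the
question affirmatively and contains both results.

It also applies to ideals that are not coherent. In rank two there are
none, by work of Gasharov and Peeva \cite{GaPe} for saturated lattices
and of Maclagan and Thomas \cite{MaTh} in general. They appear in rank
three \cite[Theorem 10.4]{GBCP}, and in higher rank they can fill
whole connected components \cite{San}. Results on initial ideals need
not extend to them. For instance, the chain property of associated
primes proved in \cite{HoTh} fails for such ideals \cite{Alt}.

We obtain Theorem~\ref{main} as the case $m=1$ of the next statement.

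\begin{theorem}\label{general}
Let $\LL\subseteq\ZZ^n$ have rank $r$, and let $J\subset S$ be a proper
homogeneous ideal. If $h_J$ is nondecreasing and $h_J(g)\le m$ for all
$g\in G$, then
$$\pd(S/J)\le 2^rm-1.$$
\end{theorem}

This covers the Hilbert function $\min(m,\dim_\kk S_g)$ of $m$ general
points on a toric variety, which is the one used in border apolarity
\cite{BuBu}. Monotonicity cannot be dropped, since the ideal
$\langle x_1,\dots,x_n\rangle$ has $h_J\le1$ and $\pd(S/J)=n$. Other
bounds on projective dimension that do not involve $n$ use different
data: the number and degrees of the generators in \cite{AnHo}, and the
multiplicity and the number of terms of the generators of a prime
ideal in \cite{CaHi}.

For $r\ge2$ the bound is correct up to an absolute constant factor.

\begin{theorem}\label{lower}
Let $r\ge2$ and $m\ge1$. There are a rank $r$ lattice
$\LL\subset\ZZ^n$ with $\LL\cap\NN^n=\{0\}$ and a monomial ideal $J$
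with $h_J(g)=\min(m,\dim_\kk S_g)$ such that
$$\pd(S/J)\ge(2^{r-1}-1)m.$$
\end{theorem}

We do not determine the exact maximum when $m>1$.

The number $2^r$ comes from the pigeonhole principle in $\LL/2\LL$.
This idea underlies the Helly theorem for lattice points
\cite{Doi}, \cite{Bell}, \cite{Sca}, and the proofs in \cite{PeStu}
and \cite{HoTh}. Those arguments place the midpoint of two congruent
lattice points in a convex set. For an initial ideal a suitable convex
set is cut out by a weight vector, and a general ideal $J$ has no such
vector. We use $m+1$ congruent points instead, and shrink the whole
configuration by a factor of two towards each of them in turn. The
contrast with the convex setting shows in the answer: for fixed $r$
the quantitative Helly numbers of $\ZZ^r$ \cite{ABDL} have order
$m^{(r-1)/(r+1)}$ \cite{AGPSW}, whereas Theorem~\ref{lower} gives
linear growth.

Section 2 contains two lemmas on standard monomials. In Section 3 they
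are used to replace each Koszul complex of a monomial ideal by a
complex of small dimension. Section 4 deduces Theorems~\ref{main} and
\ref{general} and some consequences. The lower bounds are in
Section 5.

\section{Lemmas on Standard Monomials}

Throughout this section and the next, $J$ is a proper monomial ideal
whose Hilbert function is nondecreasing and at most $m$. Let
$$T=\{v\in\NN^n: x^v\notin J\}$$
be the set of exponents of standard monomials. If $v\in T$ and
$0\le v'\le v$ coordinatewise, then $v'\in T$. Each coset of $\LL$
contains at most $m$ elements of $T$.

Fix $u\in\NN^n$, and let $\sigma=\supp(u)=\{i:u_i>0\}$. For
$F\subseteq\sigma$ let $e_F\in\{0,1\}^n$ be the indicator vector of
$F$.

\begin{definition}
For $F\subseteq\sigma$ set
$$P(F)=\{z\in\LL: u-e_F+z\ge0\},\qquad
C(F)=\{z\in\LL: u-e_F+z\in T\}.$$
The {\bf standard shifts} at $u$ are the elements of
$Q=\bigcup_{F\subseteq\sigma}C(F)$.
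\end{definition}

Thus $P(F)$ indexes the monomials with the same degree as $x^{u-e_F}$,
and $C(F)$ indexes the standard ones. In particular
$|C(F)|=h_J(\deg x^{u-e_F})$. Every $P(F)$ contains $0$, and every
$z\in Q$ satisfies $u+z\ge0$.

\begin{example}\label{running}
Let $\LL\subset\ZZ^4$ be spanned by $p=(-1,1,-1,1)$ and
$q=(-1,-1,1,1)$. Then
$$I_\LL=\langle x_1x_3-x_2x_4,\ x_1x_2-x_3x_4,\ x_1^2-x_4^2,\
x_2^2-x_3^2\rangle,$$
with lexicographic initial ideal
$J=\langle x_1x_3,x_1x_2,x_1^2,x_2^2\rangle$. Take $u=(2,1,1,0)$. Each
$C(F)$ has one element, given in the table.
$$\begin{array}{c|cccccccc}
F&\emptyset&1&2&3&12&13&23&123\\ \hline
C(F)&p+q&q&p+q&p+q&p&q&p+q&0
\end{array}$$
So $Q=\{0,p,q,p+q\}$ meets each coset of $2\LL$ in $\LL$ once.
\end{example}

The set $Q$ is a union of $2^{|\sigma|}$ sets. The first lemma shows
that its size is nevertheless bounded independently of $\sigma$.

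\begin{lemma}\label{parity}
Each coset of $2\LL$ in $\LL$ contains at most $m$ standard shifts.
Consequently $|Q|\le2^rm$.
\end{lemma}

\begin{proof}
Suppose that $z_0,\dots,z_m\in Q$ are distinct and congruent modulo
$2\LL$. Choose $F_j\subseteq\sigma$ with $z_j\in C(F_j)$. We first
claim that
\begin{equation}\label{mid}
u+\tfrac12(z_j+z_k)\ \ge\ e_{F_j}\qquad\text{for all } j,k.
\end{equation}
The left side is an integer vector, because
$\frac12(z_j+z_k)\in\LL$. It is the average of $u+z_j\ge e_{F_j}$ and
$u+z_k\ge0$. So its entries are nonnegative, and those indexed by
$F_j$ are integers that are at least $\frac12$. This gives
\eqref{mid}.

Put $y_j=\frac12(z_j-z_0)\in\LL$. Let $\mu\in\ZZ^n$ be the
coordinatewise minimum of $y_0,\dots,y_m$, and put $v_j=y_j-\mu$. Then
$v_0,\dots,v_m$ are distinct elements of $\NN^n$ in a single coset of
$\LL$.

Fix $j$ and a coordinate $i$, and choose $k$ with $\mu_i=(y_k)_i$.
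Then $(v_j)_i=\frac12(z_j-z_k)_i$, so by \eqref{mid}
$$(u-e_{F_j}+z_j-v_j)_i
=\bigl(u+\tfrac12(z_j+z_k)-e_{F_j}\bigr)_i\ \ge\ 0.$$
Therefore $0\le v_j\le u-e_{F_j}+z_j$. The last vector lies in $T$, so
$v_j\in T$. We have found $m+1$ standard monomials of one degree,
which is impossible.
\end{proof}

The second lemma is where monotonicity is used. For $i\in\sigma$ and
$F\subseteq\sigma$ define
$$Z_i=\{z\in Q:(u+z)_i=0\},\qquad
Z(F)=\bigcup_{i\in F}Z_i=Q\setminus P(F).$$
None of these sets contains $0$.

\begin{lemma}\label{determined}
If $F,F'\subseteq\sigma$ and $Z(F)=Z(F')$, then $C(F)=C(F')$.
\end{lemma}

\begin{proof}
Let $E=F\cup F'$. Then $Z(E)=Z(F)$, so
$$C(F)\subseteq Q\cap P(F)=Q\cap P(E).$$
For $z\in C(F)$ we thus have $0\le u-e_E+z\le u-e_F+z$, and hence
$z\in C(E)$. On the other hand $x^{u-e_E}$ divides $x^{u-e_F}$, and
$h_J$ is nondecreasing, so $|C(E)|\le|C(F)|$. It follows that
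$C(F)=C(E)$. The same argument gives $C(F')=C(E)$.
\end{proof}

\section{The Monomial Case}

The $\ZZ^n$-graded Betti numbers of $S/J$ are computed by the upper
Koszul complexes
$$K^u=\{F\subseteq\sigma:x^{u-e_F}\in J\}
=\{F\subseteq\sigma:0\notin C(F)\}.$$
By \cite[Theorem 1.34]{MiSt}, for $i\ge1$ we have
\begin{equation}\label{hochster}
\dim_\kk\Tor^S_i(S/J,\kk)_u=\dim_\kk\widetilde H_{i-2}(K^u;\kk).
\end{equation}

We also use the following fact \cite[Corollary 10.12]{Bj}. If $c$ is
an order-preserving map from a finite poset $\mathcal P$ to itself
with $c(F)\ge F$ for all $F$, then the order complexes of $\mathcal P$
and $c(\mathcal P)$ are homotopy equivalent.

\begin{proposition}\label{monomial}
If $i\ge1$ and $\Tor_i^S(S/J,\kk)_u\ne0$, then $i\le|Q|-1$. Hence
$\pd(S/J)\le2^rm-1$.
\end{proposition}

\begin{proof}
By \eqref{hochster}, $K^u$ has nonzero reduced homology. In particular
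$\emptyset\in K^u$. Thus $x^u\in J$, and $\sigma\ne\emptyset$ because
$J$ is proper. A full simplex is acyclic, so $\sigma\notin K^u$. This
says that $0\in C(\sigma)\subseteq Q$. Set $Q'=Q\setminus\{0\}$ and
$N=|Q'|=|Q|-1$.

By Lemma~\ref{determined}, whether $F$ belongs to $K^u$ depends only
on the subset $Z(F)$ of $Q'$. This has two consequences. First, no
$Z_j$ with $j\in\sigma$ is empty, for otherwise $K^u$ would be a cone
with apex $j$. In particular $N\ge1$. Second, $Z(F)\ne Q'$ for
$F\in K^u$, for otherwise $Z(F)=Z(\sigma)$ and $\sigma$ would be a
face.

If $K^u=\{\emptyset\}$ then $i=1\le N$. Otherwise let $\mathcal P$ be
the poset of nonempty faces of $K^u$. Its order complex is the
barycentric subdivision of $K^u$. For $F\in\mathcal P$ define
$$c(F)=\{j\in\sigma:Z_j\subseteq Z(F)\}.$$
Then $c(F)\supseteq F$ and $Z(c(F))=Z(F)$, so $c(F)\in\mathcal P$. The
map $c$ preserves inclusions. Hence $K^u$ is homotopy equivalent to
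the order complex of $c(\mathcal P)$.

An element $E$ of $c(\mathcal P)$ satisfies $c(E)=E$, so it is
determined by $Z(E)$. A strictly increasing chain in $c(\mathcal P)$
therefore gives a strictly increasing chain of nonempty proper subsets
of $Q'$. Such a chain has at most $N-1$ terms, so the order complex of
$c(\mathcal P)$ has dimension at most $N-2$. Now \eqref{hochster}
gives $i\le N$. The last assertion follows from Lemma~\ref{parity}.
\end{proof}

\begin{example}
In Example~\ref{running} we have $Z_1=\{p+q\}$, $Z_2=\{q\}$ and
$Z_3=\{p\}$. The complex $K^u$ is the boundary of a triangle and $c$
is the identity. Thus $\Tor_3^S(S/J,\kk)_u\neq0$, and both
inequalities of Proposition~\ref{monomial} are equalities.
\end{example}

\section{Arbitrary Homogeneous Ideals}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Choose a weight vector $w$ with positive integer entries such that
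$M=\inn_w(J)$ is a monomial ideal. The monomials outside $M$ form a
basis of both $S/M$ and $S/J$, so $h_M=h_J$. The ring $S/M$ is the
associated graded ring of $S/J$ for the filtration by $w$-degree. A
graded free resolution of $S/M$ therefore lifts to a free resolution
of $S/J$ with the same ranks. By Proposition~\ref{monomial},
$$\pd(S/J)\le\pd(S/M)\le2^rm-1.$$
If $J$ is $\LL$-graded, then $h_J$ is the indicator function of the
monoid $G^+$. This is nondecreasing, and we may take $m=1$.
\end{proof}

Localizing and applying the Auslander--Buchsbaum formula shows that an
associated prime of $S/J$ has codimension at most $\pd(S/J)$. So the
bound of Ho\c{s}ten and Thomas holds without coherence.

\begin{corollary}
Every associated prime of an $\LL$-graded ideal has codimension at
most $2^r-1$. In particular, a monomial $\LL$-graded ideal is an
intersection of monomial ideals, each having generators that involve
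at most $2^r-1$ variables in total.
\end{corollary}

Recall that a nonzero binomial $x^u-x^v\in I_\LL$ is {\em primitive}
if $I_\LL$ has no other nonzero binomial $x^{u'}-x^{v'}$ with
$u'\le u$ and $v'\le v$.

\begin{corollary}
Suppose that $r\geq 1$ and that the coordinates of every vector in
$\LL$ sum to zero. Let $D$ be the largest total degree of a primitive
binomial. Then every $\LL$-graded ideal $J$ satisfies
$\reg(S/J)\le(2^r-1)(D-1)$.
\end{corollary}

\begin{proof}
Regularity does not drop on passing to an initial ideal, so assume
that $J$ is monomial. Let $x^u$ be a minimal generator and $x^v$ the
standard monomial of the same degree. As in \cite{PeSti}, the binomial
$x^u-x^v$ is primitive. Indeed, let $x^{u'}-x^{v'}\in I_\LL$ be
nonzero with $u'\le u$ and $v'\le v$. Then $x^{v'}$ is standard, so
$x^{u'}\in J$. This forces $u'=u$, and then $v'=v$. Hence $J$ is
generated in total degree at most $D$. By the Taylor resolution,
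$\Tor_i^S(S/J,\kk)$ lives in total degree at most $iD$. By
Theorem~\ref{main} it vanishes for $i\ge2^r$.
\end{proof}

\begin{corollary}
Let $I_\LL$ be prime and $k\ge1$. The symbolic power $I_\LL^{(k)}$
satisfies
$$\pd\bigl(S/I_\LL^{(k)}\bigr)\le2^r\binom{k+r-1}{r}-1,$$
and so does its initial ideal for any term order.
\end{corollary}

\begin{proof}
The variables are nonzerodivisors modulo $I_\LL^{(k)}$. So the Hilbert
function is nondecreasing, and $S/I_\LL^{(k)}$ embeds in its
localization at $x_1\cdots x_n$. In the Laurent polynomial ring
$I_\LL$ is generated by a regular sequence, so its symbolic and
ordinary powers agree there. Each graded piece of the localization is
thus isomorphic to $\kk[\LL]/\mathfrak n^k$, where $\mathfrak n$ is the
augmentation ideal of the group algebra $\kk[\LL]$. This space has
dimension $\binom{k+r-1}{r}$. Now apply Theorem~\ref{general}.
\end{proof}

\section{Lower Bounds}

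The bound $2^r-1$ is already attained by lattice ideals \cite{PeStu}.
We include an example for completeness.

\begin{example}
Let $r\ge1$, and index $n=2^r$ variables by the vectors
$b\in\{0,1\}^r$. Define an affine map $\Phi:\ZZ^r\to\ZZ^n$ by
$$\Phi(z)_b=\sum_{k:\,b_k=0}z_k+\sum_{k:\,b_k=1}(1-z_k).$$
Let $\LL$ be the image of its linear part, which is injective, and let
$g=\Phi(0)+\LL$. The smallest coordinate of $\Phi(z)$ is
$\sum_k\min(z_k,1-z_k)$. So $\Phi(z)\ge0$ exactly when
$z\in\{0,1\}^r$, and then $\Phi(z)_b$ vanishes only for $b=z$. It
follows that the complex $\{F:g-\deg x^{e_F}\in G^+\}$ is the boundary
of a simplex on $2^r$ vertices. Its reduced chain complex, shifted by
one, is the degree $g$ part of the Koszul complex of $S/I_\LL$. Hence
$\Tor^S_{2^r-1}(S/I_\LL,\kk)\ne0$.
\end{example}

For Theorem~\ref{lower} we select standard monomials using several
orders in succession. The selection rule, and the property of it
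checked in the next proof, are familiar in economics under the names
lexicographic choice and substitutability \cite{ChYe}.

Assume that $\LL\cap\NN^n=\{0\}$, so each degree contains finitely
many monomials. Let $<_1,\dots,<_m$ be translation-invariant total
orders on $\LL$. For monomials of equal degree, write $x^v<_jx^{v'}$
if $v-v'<_j0$. In each degree carry out steps $j=1,\dots,m$. Step $j$
selects the $<_j$-smallest monomial not yet selected, if one remains.

\begin{lemma}\label{choice}
The monomials that are never selected span an ideal $J$, and
$h_J(g)=\min(m,\dim_\kk S_g)$.
\end{lemma}

\begin{proof}
For a set $B$ of monomials of one degree, let $B_j$ be the set
selected in the first $j$ steps when the rule is applied to $B$. We
claim that $A\subseteq B$ implies $A\cap B_j\subseteq A_j$. This is
trivial for $j=0$. If it holds for $j-1$, then
$A\setminus A_{j-1}\subseteq B\setminus B_{j-1}$. So if the
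$<_j$-smallest element of the larger set lies in $A$, it either
belongs to $A_{j-1}$ or is selected from $A$ at step $j$. This proves
the claim.

Multiplication by $x_i$ embeds the monomials of degree $g$ in those of
degree $g+\deg x_i$, and preserves all $m$ orders. By the claim, if
$x_ix^v$ is selected then so is $x^v$. Hence $J$ is an ideal. Its
Hilbert function counts the selected monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Write points of $\ZZ^r$ as $(s,t,w)$ with $w\in\ZZ^{r-2}$, and put
$f(s)=s(s-1)/2$. Let $\Pi$ be the set of integer solutions of
\begin{equation}\label{polytope}
\begin{gathered}
1\le s\le2m,\qquad t\le f(2m),\qquad 0\le w_k\le1\quad(1\le k\le r-2),\\
t\ge f(a)+a(s-a)\quad(a=1,\dots,2m).
\end{gathered}
\end{equation}
Since $f(s)-f(a)-a(s-a)=(s-a)(s-a-1)/2$, the last line says that
$t\ge f(s)$ when $s\in\{1,\dots,2m\}$. Define
$$V=\{(s,t,w)\in\Pi:t=f(s)\},\qquad p_j=(2j,f(2j),0),$$
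and $W=V\setminus\{p_1,\dots,p_m\}$. Then $|W|=(2^{r-1}-1)m$.

\smallskip
\noindent{\bf Step 1. The lattice.}
For $v=(a,f(a),b)\in W$ set
$$\varphi_v(s,t,w)=2(t-f(s))+(s-a)^2
+\sum_{k:\,b_k=0}w_k+\sum_{k:\,b_k=1}(1-w_k).$$
The terms in $s^2$ cancel, so $\varphi_v$ is affine with integer
coefficients. It vanishes at $v$ and is positive on
$\Pi\setminus\{v\}$.

Let $\Phi:\ZZ^r\to\ZZ^n$ be the affine map whose coordinates are the
slacks of the inequalities \eqref{polytope} and the functions
$\varphi_v-1$ for $v\in W$. Write $x_v$ for the variable belonging to
$\varphi_v-1$. The inequalities \eqref{polytope} define a nonempty
bounded polytope. So the linear part of $\Phi$ is injective, and its
image $\LL$ meets $\NN^n$ only in $0$.

Put $u=\Phi(p_m)\in\NN^n$. The monomials with the degree of $x^u$ are
the $x^{\Phi(z)}$ with $z\in\Pi\setminus W$. For $v\in W$, the
monomials with the degree of $x_vx^u$ are the $x_vx^{\Phi(z)}$ with
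$z\in(\Pi\setminus W)\cup\{v\}$.

\smallskip
\noindent{\bf Step 2. The orders.}
For $1\le j\le m$ the function
$$\lambda_j(s,t,w)=2(t-f(s))+(s-2j+1)^2$$
is also affine. Let $<_j$ compare points of $\ZZ^r$ lexicographically
by $(\lambda_j,s,-w_1,\dots,-w_{r-2})$. This is a
translation-invariant total order, which we transfer to $\LL$. Let $J$
be the ideal of Lemma~\ref{choice}.

We have $\lambda_j(p_j)=1$. The points of $\Pi$ with $\lambda_j\le1$
are the points of $V$ with $s\in\{2j-2,2j-1,2j\}$, and $p_j$ is the
$<_j$-largest of them. So the points of $\Pi$ that precede $p_j$ in
$<_j$ are precisely the other points of $V$ with these values of $s$.

\smallskip
\noindent{\bf Step 3. The selections.}
In $\Pi\setminus W$ nothing precedes $p_1$ in $<_1$, and for $j>1$
only $p_{j-1}$ precedes $p_j$ in $<_j$. The rule therefore selects
$p_1,\dots,p_m$. In particular $x^u\notin J$.

Now adjoin a point $v=(a,f(a),b)\in W$, and let $j=\lceil a/2\rceil$.
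For $i<j$ we have $a>2i$, so $v$ does not precede $p_i$ in $<_i$, and
step $i$ still selects $p_i$. Step $j$ selects $v$. For $i>j$, by
induction the only unselected point preceding $p_i$ in $<_i$ is
$p_{i-1}$, so step $i$ selects $p_{i-1}$. Thus $p_m$ is never
selected, and $x_vx^u\in J$.

The nonzero element $x^u$ of $S/J$ is therefore annihilated by every
$x_v$ with $v\in W$. Some associated prime of $S/J$ contains all these
variables, and so $\pd(S/J)\ge|W|=(2^{r-1}-1)m$.
\end{proof}

\end{document}
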